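\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\epsilon}

\title[Exact conditions for the $C(\alpha)$ heterogeneity test]{Exact conditions for the optimality of $C(\alpha)$ tests for unobserved heterogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The local optimality of Neyman's $C(\alpha)$ test for unobserved heterogeneity has been established by assuming that the mixture density is differentiable in quadratic mean. We remove this assumption. In any dimension, and for every heterogeneity variable $U$ with finite variance, the likelihood ratio at $n^{-1/4}$ alternatives is the usual Gaussian factor times an explicit, asymptotically independent outlier factor. This gives a necessary and sufficient condition for local asymptotic normality and for the associated power bound. It also identifies the models in which four moments suffice and those in which two do. The exact condition is $\PP(|U|>t)=o(t^{-4}\log^2t)$ for normal location and $\PP(U>t)=o(t^{-4}(\log\log t)^4)$ for Poisson regression. For a class of exponential families and each $c>1$, we construct one $C(\alpha)$ test that matches the best test against every finite variance heterogeneity distribution, once the scale of the heterogeneity is multiplied by $c$. The factor cannot be reduced to one, and in some Student location models no finite factor is possible.
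\end{abstract}

\maketitle

\section{Introduction}

Neyman's (1959) $C(\alpha)$ construction provides the standard test of whether a parameter is constant across observations. Under the alternative, observation $i$ has parameter $\theta+\xi U_i$, where $U_i$ is unobserved and has mean zero and finite variance. The score for $\xi$ vanishes at zero, so the test is built from the second derivative of the density. Gu (2016) proved local asymptotic normality (LAN) at $\xi$ of order $n^{-1/4}$, and optimality of the test, provided that the mixture density satisfies a modified differentiability in quadratic mean (DQM) condition. That condition restricts the model and the distribution $F$ of $U$ jointly. It is suggested there that no moment of $U$ beyond the second is needed, but the condition is assumed and is not derived from moments.

We determine when it holds and what happens when it does not. For every $F$ with finite variance, the likelihood ratio is Gu's Gaussian factor multiplied by a factor that records rare, large values of $U$. DQM, LAN and the Gaussian power bound are each equivalent to this second factor being trivial. Two moments are not enough for this, even in the normal location model, where the classical test can have power close to its size against alternatives that are perfectly detectable.

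The natural question is then whether some other test is optimal for all $F$ with finite variance. In a class of exponential families the answer is yes, up to an arbitrarily small change of scale, and the test is again of $C(\alpha)$ form. We show that the change of scale cannot be avoided, and that the result does not extend to all smooth models. Section 2 contains the theory, including estimated nuisance parameters and the multi-dimensional problem. Section 3 treats examples, and Section 4 compares the results with the literature on sparse mixtures. Proofs are in the Appendix.

The test goes back to Neyman and Scott (1966), Moran (1973) and Cox (1983), and Chesher (1984) linked it to White's (1982) Information Matrix test. Rotnitzky et al.\ (2000) treat singular information under higher order Cram\'er conditions. Bennala, Hallin and Paindaveine (2012) prove LAN for random effects in panels. These papers give sufficient conditions. Aza\"is, Gassiat and Mercadier (2009) and Gu, Koenker and Volgushev (2018) study the likelihood ratio test for general mixtures, and the latter show by simulation that it can outperform the $C(\alpha)$ test. The closest precedent we know for the role of the tail of $F$ is Jin et al.\ (2005). In a Gaussian problem with the total variance held fixed, they find that the kurtosis test gives way to tests based on extremes at tail index eight.

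\section{The $C(\alpha)$ test under general parameter heterogeneity}

\subsection{Local alternatives and the second-order score}
Let $\{P_\vartheta:\vartheta\in\R^d\}$ have jointly measurable densities $p_\vartheta$ with respect to a $\sigma$-finite measure $\mu$. Fix a null value $\theta$, and write $p$, $P$ and $\E$ for the density, law and expectation at $\theta$. We use $\|\cdot\|_2$ for the norm of $L^2(P)$, $\|\cdot\|_1$ for that of $L^1(\mu)$, and $S_n(f)=n^{-1/2}\sum_if(X_i)$. Under the alternative, $X_1,\dots,X_n$ are i.i.d.\ with law $Q_n$ and density
\[
q_n=\int p_{\theta+h}\,dG_n(h).
\]

\begin{definition}
The sequence $G_n$ is \emph{local with parameter} $(b,M)$ if, for every $\eps>0$,
\[
\sqrt n\int h\,dG_n\to b,\qquad \sqrt n\int hh^\top dG_n\to M,\qquad \sqrt n\int_{|h|>\eps}|h|^2dG_n\to0 .
\]
\end{definition}

Gu's alternatives are $h=n^{-1/2}b+n^{-1/4}\diag(\delta)U$, where $U$ has mean zero and covariance matrix $\Omega$. They are local with $M=\diag(\delta)\Omega\diag(\delta)$. Coordinates that are not random are ordinary nuisance parameters. The definition also lets the shape of the heterogeneity change with $n$.

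Put $L_h=p_{\theta+h}/p$ and split the density into a bounded part and an excess:
\[
p_{\theta+h}=p\bar L_h+k_h,\qquad \bar L_h=\min(L_h,2),\qquad k_h=(p_{\theta+h}-2p)_+ .
\]

\begin{assumption}\label{A1}
There are a vector $s$ and a symmetric matrix $H$, with centered entries in $L^2(P)$, such that as $h\to0$,
\[
\big\|\bar L_h-1-h^\top s-\tfrac12h^\top Hh\big\|_2=o(|h|^2).
\]
\end{assumption}

\begin{remark}
In smooth models $s=\nabla p/p$ and $H=\nabla^2p/p$, but pointwise derivatives are not required. The assumption does not involve $F$. Theorem \ref{T3} shows that it is necessary if DQM is to hold even for two-point heterogeneity. If only the block $h_1$ of $h=(h_1,h_2)$ is random, Theorems \ref{T1} and \ref{T2} hold with the same proofs when the remainder is $o(|h_1|^2+|h_2|)$ and $\|k_h\|_1=o(|h|^2)$. One derivative therefore suffices in the nuisance directions.
\end{remark}

For $f\in L^2(P)$, let $\tilde f$ be the residual from projecting $f$ on the constants and the coordinates of $s$. The score of a local sequence and its efficient length are
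\[
g=b^\top s+\tfrac12\tr(MH),\qquad \sigma=\|\tilde g\|_2 .
\]
When $\sigma>0$, the $C(\alpha)$ test rejects for $S_n(\tilde g)>\sigma z_\alpha$, where $z_\alpha=\Phi^{-1}(1-\alpha)$ and $0<\alpha<1$. We call $P^n_{\theta+b'/\sqrt n}$, $b'\in\R^d$, the \emph{local nulls}. A sequence of tests is \emph{locally of level} $\alpha$ if its rejection probability has upper limit at most $\alpha$ under each local null.

\subsection{Asymptotic optimality of the $C(\alpha)$ test}
For an integrable function $f$ define
\[
N(f)^2=\int\min\big(f^2/p,\,|f|\big)\,d\mu ,
\]
where the integrand is $|f|$ on $\{p=0\}$. The tail of $G_n$ enters through
\[
k_n=\int k_h\,dG_n(h),\qquad \eps_n=\|k_n\|_1,\qquad \Delta_n=nN(k_n)^2,
\]
and through the outlier factor
\[
R_n=\prod_{i=1}^n\Big(1-\eps_n+\frac{k_n(X_i)}{p(X_i)}\Big).
\]

\begin{theorem}\label{T1}
Suppose Assumption \ref{A1} holds and $G_n$ is local. Then under $P^n$,
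\[
\prod_{i=1}^n\frac{q_n(X_i)}{p(X_i)}=\exp\big\{S_n(g)-\tfrac12\|g\|_2^2\big\}\,R_n+o_P(1).
\]
In every joint limit law, $R_n$ is independent of $(S_n(f_1),\dots,S_n(f_r))$, for any centered $f_1,\dots,f_r\in L^2(P)$. Moreover, $R_n\to1$ in probability if and only if $\Delta_n\to0$, and $R_n\to0$ in probability if and only if $\Delta_n\to\infty$.
\end{theorem}

Along a local sequence, Gu's modified DQM condition reads
\begin{equation}\label{dqm}
\int\big\{\sqrt n(\sqrt{q_n}-\sqrt p)-\tfrac12g\sqrt p\big\}^2d\mu\to0 .
\end{equation}

\begin{theorem}\label{T2}
Under the conditions of Theorem \ref{T1}, the following are equivalent:
\begin{enumerate}
\item $\Delta_n\to0$;
\item \eqref{dqm} holds with some function in $L^2(P)$ in the place of $g$, which is then $g$ itself;
\item $\sum_i\log(q_n/p)(X_i)=S_n(g)-\frac12\|g\|_2^2+o_P(1)$ under $P^n$.
\end{enumerate}
If $\sigma>0$, they are also equivalent to:
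\begin{enumerate}
\item[(4)] no sequence of tests that is locally of level $\alpha$ has power against $Q_n^n$ with upper limit above $\Phi(\sigma-z_\alpha)$.
\end{enumerate}
In that case, when the conditions hold, the $C(\alpha)$ test attains the bound in (4).
\end{theorem}

Theorems 1 and 2 of Gu (2016) give the implications from \eqref{dqm} to (3) and (4). Condition (1) concerns a mixture of nonnegative functions and involves no derivatives, which makes it possible to check.

\subsection{Smoothness and moment conditions}
For a vector $s$ and a symmetric matrix $H$ with centered entries in $L^2(P)$, write
\[
r_h=p_{\theta+h}-p\,(1+h^\top s+\tfrac12h^\top Hh).
\]

\begin{theorem}\label{T3}
(a) The following are equivalent:
\begin{enumerate}
\item[(i)] Assumption \ref{A1} holds and $\|k_h\|_1=o(|h|^4)$;
\item[(ii)] $N(r_h)=o(|h|^2)$;
\item[(iii)] \eqref{dqm} holds for every local sequence under which $n|h|^4$ is uniformly integrable;
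\item[(iv)] \eqref{dqm} holds for every local sequence in which $G_n$ is supported on at most two points, of size $O(n^{-1/4})$.
\end{enumerate}

(b) If $U$ is centered, has finite variance and has infinite fourth moment, there is a model satisfying (i) in which $\Delta_n\to\infty$ for $h=n^{-1/4}U$.

(c) Under Assumption \ref{A1}, \eqref{dqm} holds for every local sequence if and only if $|h|^{-2}(\int k_h^2/p\,d\mu)^{1/2}$ is bounded on $\R^d\setminus\{0\}$ and tends to zero as $h\to0$.
\end{theorem}

Thus a finite fourth moment suffices in every model that can handle two-point heterogeneity, and no weaker condition on $F$ works for all these models. Part (c) describes the models in which two moments are always enough.

A convenient sufficient condition for (ii) is that, near $\theta$, the densities have a common support and are twice continuously differentiable in $\vartheta$, with $s$ and $\sup_{|h|\le h_0}|\nabla^2p_{\theta+h}|/p$ in $L^2(P)$ for some $h_0>0$. Taylor's formula and dominated convergence then give $\|r_h/p\|_2=o(|h|^2)$, and integrating $r_h$ shows that $s$ and $H$ are centered.

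\subsection{Estimating the nuisance parameter}
Gu's Theorem 3 assumes H\"older continuity of the test function in $\theta$. No such condition is needed if derivatives are replaced by differences and, following Le Cam (1986), the estimator is discretized. Let $\tau=n^{-1/8}$, let $e_j$ be the unit vectors, and put
\[
u_\vartheta(v)=\min(p_{\vartheta+\tau v}/p_\vartheta,2)-1,
\]
with value zero where $p_\vartheta=0$. Define $s^{(n)}_j=u_\vartheta(e_j)/\tau$ and
\[
H^{(n)}_{jl}=\frac{u_\vartheta(e_j+e_l)+u_\vartheta(-e_j-e_l)-u_\vartheta(e_j-e_l)-u_\vartheta(e_l-e_j)}{4\tau^2}.
\]
Let $\tilde H^{(n)}_\vartheta$ be the residual of $H^{(n)}$ on the constants and $s^{(n)}$ in $L^2(P_\vartheta)$.

\begin{theorem}\label{T4}
Suppose Assumption \ref{A1} holds and $\E ss^\top$ is nonsingular. Let $\hat\theta$ be $\sqrt n$-consistent under $P^n$ and rounded to the lattice $n^{-1/2}\mathbb Z^d$. Then $S_n(\tilde H^{(n)}_{\hat\theta})=S_n(\tilde H)+o_P(1)$, and the covariances of the entries of $\tilde H^{(n)}_{\hat\theta}$ under $P_{\hat\theta}$ converge in probability to those of $\tilde H$ under $P$. This holds under every local null and under every local sequence with $\Delta_n\to0$.
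\end{theorem}

\subsection{Heterogeneity in higher dimensions}
Suppose that the first $q\ge2$ coordinates may be random, with unknown covariance matrix, and that Theorem \ref{T3}(a) applies. Every positive semidefinite $q\times q$ matrix $M$ arises from a bounded $U$, and no other matrix arises from a local sequence. Let $t(M)$ list the entries $M_{jj}$ and $2M_{jl}$, $j<l$. The corresponding entries of $\frac12S_n(\tilde H)$ converge in law to $\tilde S\sim\mathcal N(\Sigma\,t(M),\Sigma)$, where $\Sigma$ is their null covariance matrix.

Score tests over the semidefinite cone are known; see Hall and Pr{\ae}stgaard (2001) and Zhu and Zhang (2006). Gu's Theorem 4 and the remark after it use the likelihood ratio test of this Gaussian model over the larger cone $\mathcal C=\R_+^q\times\R^{q(q-1)/2}$. A conditioning argument of the kind used by Matthes and Truax (1967) and Eaton (1970) shows that this test can always be improved.

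\begin{proposition}\label{P1}
Let $\Sigma$ be nonsingular. There is a test based on $\tilde S$ that has the same size as the likelihood ratio test over $\mathcal C$ and has strictly greater power at every nonzero positive semidefinite $M$.
\end{proposition}

\subsection{A $C(\alpha)$ test for all heterogeneity distributions}
We now take $p_\vartheta(x)=\exp\{\vartheta^\top x-\psi(\vartheta)\}$ for $x\in\R^d$, with $\psi$ finite on $\R^d$ and $\nabla^2\psi$ positive definite. These families satisfy Theorem \ref{T3}(a). With $\ell_h=\log L_h$, put
\[
K(h)=\E_{\theta+h}\ell_h,\qquad V(h)=\Var_{\theta+h}\ell_h,\qquad D_\vartheta(x)=\sup_{\vartheta'}\log\frac{p_{\vartheta'}(x)}{p_\vartheta(x)} .
\]
Thus $K$ is the Kullback--Leibler divergence, and $D=D_\theta$ is half the deviance of a single observation.

\begin{assumption}\label{A2}
The family satisfies the following conditions:
\begin{enumerate}
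\item $\E e^{aD}<\infty$ for every $a<1$.
\item There are $\kappa>0$ and $K_0\ge1$ such that $V(h)\ge\kappa K(h)$ whenever $K(h)\ge K_0$.
\item $V(h)/K(h)^2\to0$ as $K(h)\to\infty$.
\end{enumerate}
\end{assumption}

\begin{remark}
Condition (1) is automatic when $d=1$. Conditions (2) and (3) are vacuous when $K$ is bounded. All three hold, with $\kappa=1/2$ at every $\theta$, for the normal, Poisson and binomial families and for the panels of Section 3.3.
\end{remark}

Let $U$ have distribution $F$, with mean zero and covariance matrix $\Omega$. Write $Q_{n,\delta}$ for the mixture with $h=\delta n^{-1/4}U$, where $\delta>0$ is a scalar.

\begin{theorem}\label{T5}
Under Assumption \ref{A2}, for each $\delta>0$, the conditions of Theorem \ref{T2} hold for $Q_{n,\delta}$ if and only if
\[
n\,\PP\big\{K(n^{-1/4}U)>\log n\big\}\to0 .
\]
\end{theorem}

To cover all other $F$, we perturb the test function. For $0<a<1/2$ and $0<\eta<1$ define
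\begin{equation}\label{f}
g_\vartheta=\tfrac12\tr(\Omega H_\vartheta),\qquad w_\vartheta=e^{aD_\vartheta},\qquad f_\vartheta=\frac{\tilde g_\vartheta}{\|\tilde g_\vartheta\|}+\eta\,\frac{\tilde w_\vartheta}{\|w_\vartheta\|}.
\end{equation}
Here $H_\vartheta=\nabla^2p_\vartheta/p_\vartheta$, and residuals and norms are taken in $L^2(P_\vartheta)$. Let
\[
Z_n^*=S_n(f_{\hat\theta})/\|f_{\hat\theta}\| ,
\]
where $\hat\theta$ is $\sqrt n$-consistent under every local sequence. A minimum distance estimator always has this property (Appendix B). The statistic depends on $F$ only through $\Omega$ up to scale. When a single coefficient is random, it does not depend on $F$ at all.

\begin{theorem}\label{T6}
Suppose Assumption \ref{A2} holds and $\tilde g_\theta\ne0$. For every $c>1$ there are $a$ and $\eta$, depending only on $c$ and $\kappa$, with the following properties.
\begin{enumerate}
\item $Z_n^*\leadsto\mathcal N(0,1)$ under every local null.
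\item For every $F$ with mean zero and covariance matrix $\Omega$, every $\delta>0$, and every sequence of tests $\phi_n$ that is locally of level $\alpha$,
\[
\liminf_{n\to\infty}\Big\{Q^n_{n,c\delta}(Z_n^*>z_\alpha)-\int\phi_n\,dQ^n_{n,\delta}\Big\}\ge0 .
\]
\end{enumerate}
\end{theorem}

The competitor $\phi_n$ may depend on $F$, $\delta$ and $\theta$. The alternatives need not be contiguous, and neither power need converge. The next result shows that the factor $c$, and some restriction on the model, are both needed.

\begin{theorem}\label{T7}
Consider any model with $d=1$ that satisfies Theorem \ref{T3}(a)(i), with $P_{\theta+h}\ll P$ and $L_h\in L^2(P)$ for all $h$. Put $\chi(m)=\|\frac12(L_m+L_{-m})\|_2$. Let $c\ge1$, and suppose that along some sequence $m_j\to\infty$,
\[
\chi(m_j)/m_j^2\to\infty,\qquad \chi(cm_j)=O(\chi(m_j)).
\]
Let $\phi_n$ be locally of level $\alpha$ and let $\eps>0$. Then there are a symmetric $F$ with finite variance and a subsequence along which $\phi_n$ has power at most $\alpha+\eps$ against $Q^n_{n,c}$, although $Q_{n,1}^n$ can be distinguished from the local nulls with both error probabilities tending to zero.
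\end{theorem}

\section{Examples}

\subsection{Heterogeneity in a normal mean}
Let $X_i=\theta+\xi U_i+\varepsilon_i$, with standard normal $\varepsilon_i$ and $\Var U=1$. Since $K(h)=h^2/2$, the condition in Theorem \ref{T5} is
\[
\PP(|U|>t)=o(t^{-4}\log^2t).
\]
The classical statistic $(2n)^{-1/2}\sum_i\{(X_i-\bar X)^2-1\}$ converges to $\mathcal N(\delta^2/\sqrt2,1)$ for every such $U$, as is seen by expanding the square. It is therefore asymptotically most powerful exactly when this tail condition holds.

The condition holds for Student heterogeneity with four degrees of freedom, whose fourth moment is infinite. It fails with three degrees of freedom. In that case $\max_i|\xi U_i|$ is of order $n^{1/12}$, so the sample range detects every $\delta>0$ with power tending to one. By Theorem \ref{T6}, so does the test based on \eqref{f}. With $y=x-\vartheta$, its test function is
\[
f_\vartheta(x)=\frac{y^2-1}{\sqrt2}+\eta(1-2a)^{1/4}\big\{e^{ay^2/2}-(1-a)^{-1/2}\big\}.
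\]
Here $\chi(m)^2=\cosh m^2$, so Theorem \ref{T7} applies with $c=1$. Hence Theorem \ref{T6} is false for $c=1$, whatever test is used.

\subsection{Overdispersion in Poisson regression}
For Poisson counts with mean $\lambda_0e^{\xi U}$, we have $K(h)=\lambda_0(he^h-e^h+1)$. This is bounded for $h<0$ and equals $\log n$ at $h\sim\log\log n$. The condition in Theorem \ref{T5} becomes
\begin{equation}\label{pois}
\PP(U>t)=o\big(t^{-4}(\log\log t)^4\big),
\end{equation}
and the lower tail is restricted only by the finite variance. The same condition is necessary and sufficient when $\lambda_0=\exp(z^\top\beta)$, with bounded i.i.d.\ covariates that include an intercept and are independent of $U$ (Appendix B). It is thus the exact condition for the LAN theory behind Lee's (1986) second moment test.

\subsection{Slope heterogeneity in panels}
Suppose each individual contributes $m$ independent responses. Each response is normal with known variance, Poisson or binomial, with natural parameter $z_t^\top\vartheta$, and the design $z_1,\dots,z_m$ is common to all individuals and has full rank. Assumption \ref{A2} holds, so Theorems \ref{T5} and \ref{T6} apply to random slopes. For binomial responses $K$ is bounded and two moments always suffice.

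Gu's Gaussian panel with a random mean and a random log variance falls outside Section 2.6. It satisfies the sufficient condition after Theorem \ref{T3}, so finite fourth moments give LAN.

\subsection{Student and double exponential location}
For Student errors with $\nu$ degrees of freedom, $\|L_h\|_2$ is of exact order $(1+|h|)^{(\nu+1)/2}$. If $\nu\le3$, Theorem \ref{T3}(c) shows that the $C(\alpha)$ test is optimal for every $F$ with finite variance. If $\nu>3$, Theorem \ref{T7} applies for every $c\ge1$. No test then comes within any constant factor of the best scale for all such $F$.

Gu (2016) mentions the double exponential location model as one covered by the DQM approach. It has ordinary DQM, but not the modified version. For $U=\pm1$ the squared Hellinger distance from the null is at least a constant times $\xi^3$, so alternatives of order $n^{-1/4}$ are perfectly detectable.

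\section{Reparameterization and connection to sparse mixture detection}

\subsection{Reparameterization}
Condition \eqref{dqm} is a property of the laws $Q_n$, so it is unaffected by using the variance $\xi^2$ as the parameter, as Cox (1983) and Chesher (1984) do. Theorem \ref{T3} confirms Gu's point that neither symmetry nor a zero third moment is needed. The obstruction comes from the tail of $F$, and is present for symmetric $F$ as well.

\subsection{Connection to sparse mixture detection}
The factor $R_n$ is the likelihood ratio of a contamination model with weight $\eps_n=o(n^{-1/2})$. Detection boundaries for such models are due to Ingster (1997) and Donoho and Jin (2004), with general versions in Cai and Wu (2014) and Kotekal (2021). Those results calibrate the weight as $n^{-\beta}$ and assume that the normalized log-likelihood ratio has a limit or obeys a large deviation principle. Ditzhaus and Janssen (2018) describe the infinitely divisible limits on the boundary, within the theory of Janssen, Milbrodt and Strasser (1985). Theorem \ref{T6} assumes no calibration or regularity of the tail of $F$, and it compares powers that may lie strictly between $\alpha$ and one.

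The term $e^{aD}$ in \eqref{f} behaves like a $p$-value raised to the power $-a$. Hu et al.\ (2021) use the power $-1/2$ inside a likelihood score that attains the Ingster boundary. Keeping $a<1/2$ gives a finite variance, which preserves the $C(\alpha)$ form and the normal null distribution. The negative result for Student errors is in line with Arias-Castro and Ying (2019), who find that higher criticism misses the detection boundary under power laws.

\section{Conclusion}
For heterogeneity with finite variance, the LAN theory of the $C(\alpha)$ test holds exactly when $\Delta_n\to0$. In the exponential families considered here this is an explicit tail condition. When it fails, a small change in the test function restores optimality up to an arbitrarily small factor in scale.

Theorem \ref{T6} takes the covariance matrix of $U$ as given up to scale, and it does not cover random covariates. We have not characterized all the models for which such a test exists, nor treated heterogeneity with infinite variance. The results are asymptotic, and the finite sample calibration of $Z_n^*$ for $a$ near $1/2$ remains to be studied.

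\appendix
\section{Proof of theorems}

Throughout, $C$ denotes a positive constant that may change from line to line. The arguments also apply along subsequences. We use the following standard fact (van der Vaart, 1998, Lemma 25.14 and Examples 6.5 and 6.7). If densities $q_n$ satisfy \eqref{dqm} for some $g\in L^2(P)$, then the expansion in Theorem \ref{T2}(3) holds, $Q_n^n$ and $P^n$ are mutually contiguous, and $S_n(f)\leadsto\mathcal N(\E fg,\|f\|_2^2)$ under $Q_n^n$ for centered $f\in L^2(P)$.

\begin{lemma}\label{L1}
The functional $N$ is subadditive and is monotone in $|f|$. Moreover:
\begin{enumerate}
\item $N(fp)\le\|f\|_2$ and $N(f)^2\le\|f\|_1\le N(f)+N(f)^2$.
\item For every density $q$, $\frac16N(q-p)^2\le\int(\sqrt q-\sqrt p)^2d\mu\le N(q-p)^2$.
\item For $g\in L^2(P)$, \eqref{dqm} is equivalent to $N(q_n-p-n^{-1/2}gp)=o(n^{-1/2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
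The function $y\mapsto\min(y/\sqrt p,\sqrt y)$ is increasing and concave on $[0,\infty)$ and vanishes at zero, so it is subadditive. Minkowski's inequality gives subadditivity of $N$. Splitting according to whether $|f|\le p$ gives
\begin{equation}\label{split}
f=f_1p+f_2,\qquad N(f)^2=\|f_1\|_2^2+\|f_2\|_1 .
\end{equation}
This yields the last inequality in (1), and the others are immediate. Part (2) follows from
\[
\max(p,|q-p|)\le(\sqrt q+\sqrt p)^2\le6\max(p,|q-p|).
\]

For (3), put $q_n'=p(1+n^{-1/2}g\mathbb I_{[|g|\le\sqrt n/2]})$. By dominated convergence, $q'_n$ satisfies both conditions. Since $p/2\le q_n'\le3p/2$, the argument for (2) shows that $\int(\sqrt{q_n}-\sqrt{q'_n})^2d\mu$ and $N(q_n-q_n')^2$ are within constant factors of each other. Each condition says that one of these two quantities is $o(1/n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The remainder in Assumption \ref{A1} has norm at most $C|h|^2$ for all $h$, because $\bar L_h$ is bounded. Put $a_n=\int(\bar L_h-1)\,dG_n$. Minkowski's inequality and the definition of a local sequence give
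\begin{equation}\label{dec}
q_n=p(1+a_n)+k_n,\qquad \|\sqrt n\,a_n-g\|_2\to0,\qquad \eps_n=-\E a_n=o(n^{-1/2}).
\end{equation}
In the same way $\|k_h\|_1=-\E(\bar L_h-1)=o(|h|^2)$.

The function $q_n^\circ=(1-\eps_n)p+k_n$ is a density. By Lemma \ref{L1},
\[
\sqrt nN(q_n^\circ-p)=\Delta_n^{1/2}+o(1),\qquad \sqrt nN(q_n-p)=\Delta_n^{1/2}+O(1).
\]
We have $\E R_n\le1$ and
\[
\E\sqrt{R_n}=\Big\{1-\tfrac12\int(\sqrt{q_n^\circ}-\sqrt p)^2d\mu\Big\}^n .
\]
Since $\sqrt{R_n}$ is uniformly integrable and $\E(\sqrt{R_n}-1)^2\le2-2\E\sqrt{R_n}$, Lemma \ref{L1}(2) proves the last sentence of the theorem. If $\Delta_n\to\infty$, the same argument shows that $\prod_i(q_n/p)(X_i)\to0$, and the other claims are trivial. Passing to subsequences, we may therefore assume that $\Delta_n$ is bounded.

Let $y_n=k_n/p-\eps_n$, which is at least $-1/2$ for large $n$, and let $v_n=\min(|y_n|,|y_n|^{1/2})$. Then $\E v_n^2\le N(q_n^\circ-p)^2=O(1/n)$ and $\E v_n\le2\eps_n$. So $\sqrt n\,v_n$ is bounded in $L^2(P)$ and tends to zero in $L^1(P)$. Approximating $f$ by bounded functions, we get
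\begin{equation}\label{weak}
\sqrt n\,\E\,|f|v_n\to0\qquad\text{for every }f\in L^2(P).
\end{equation}

Put $\bar a_n=a_n+\eps_n$, which is centered, and $z_n=\bar a_n/(1+y_n)$. Then
\[
q_n/p=(1+y_n)(1+z_n),\qquad |z_n-\bar a_n|\le2|\bar a_n|v_n .
\]
By \eqref{dec} and \eqref{weak}, $n\E|z_n-\bar a_n|\to0$. It follows that
\[
\sum_iz_n(X_i)=S_n(g)+o_P(1),\qquad \sum_i\{z_n(X_i)-n^{-1/2}g(X_i)\}^2=o_P(1).
\]
Hence $\sum_iz_n(X_i)^2\to\|g\|_2^2$ and $\max_i|z_n(X_i)|\to0$ in probability. Expanding the logarithm gives
\[
\prod_i(1+z_n(X_i))=\exp\{S_n(g)-\tfrac12\|g\|_2^2\}+o_P(1).
\]
As $R_n$ is tight, this proves the expansion.

For independence, let $f$ be a linear combination of $f_1,\dots,f_r$ and let $0<u\le1/2$. Put $A=e^{\mathrm if/\sqrt n}$ and $B=(1+y_n)^u$. Then $|A-1|\le|f|/\sqrt n$, $|B-1|\le Cv_n$ and $\E B\le1$. By \eqref{weak}, $\E AB-\E A\,\E B=o(1/n)$. Taking $n$th powers,
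\[
\E\, e^{\mathrm iS_n(f)}R_n^u-\E\, e^{\mathrm iS_n(f)}\,\E R_n^u\to0 .
\]
The variables $R_n^u$ are uniformly integrable, so the factorization holds for any joint limit $(S,R)$. The complex measures $\E[e^{\mathrm iS};R\in\cdot\,]$ and $\E[e^{\mathrm iS}]\,\PP(R\in\cdot\,)$ thus have the same total mass and the same Mellin transform on an interval. They coincide, which proves independence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By \eqref{dec},
\[
\sqrt nN(q_n-p-n^{-1/2}gp)=\Delta_n^{1/2}+o(1),\qquad \|\sqrt n(q_n-p)-gp\|_1\to0 .
\]
The first relation and Lemma \ref{L1}(3) show that (1) is equivalent to \eqref{dqm}. The second and Lemma \ref{L1}(1) show that no other score is possible. Theorem \ref{T1} shows that (1) and (3) are equivalent.

Each local null is a local sequence with $M=0$ and $\Delta_n\le n\|k_{b'/\sqrt n}\|_1\to0$, so it satisfies \eqref{dqm} with score $b'^\top s$. Write $g=\tilde g+b_*^\top s$, and let $Y_n$ be the likelihood ratio of $Q_n^n$ to the local null with $b'=b_*$. By Theorem \ref{T1},
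\[
Y_n=\exp\{S_n(\tilde g)-\sigma^2/2\}R_n+o_P(1).
\]
Along a subsequence, $Y_n\leadsto Y=Y_0R$. Here $Y_0=e^{\sigma Z-\sigma^2/2}$ with $Z$ standard normal, $R$ is independent of $Z$, and $\E R\le1$. The pair $(Z,R)$ is independent of the limit of $S_n(s)$. By Le Cam's third lemma, $Y_n$ therefore has the same limit under every local null.

If (1) holds, then $R=1$ and the Neyman--Pearson lemma gives (4). The standard fact above shows that the $C(\alpha)$ test is locally of level $\alpha$ and attains the bound.

If (1) fails, choose the subsequence so that $R$ is not identically one. For $y>0$ the function $r\mapsto\E\min(rY_0,y)$ is strictly increasing and strictly concave. Therefore
\[
\E\min(Y,y)-\alpha y<\E\min(Y_0,y)-\alpha y\le\Phi(z_\alpha-\sigma),
\]
where the last step is the Neyman--Pearson bound for the normal shift. The law of $Y$ has no atom in $(0,\infty)$. So the test that rejects for $Y_n>y$, including $Y_n=\infty$, has limiting size $\PP(Y>y)$ under each local null and limiting type II error $\E[Y;Y\le y]$.

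If $\PP(Y>0)>\alpha$, take $y$ with $\PP(Y>y)=\alpha$. The type II error is then the left side of the display. Otherwise take any $0<y<\Phi(z_\alpha-\sigma)$. In both cases (4) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
(a) Suppose (i) holds. For any $\eps>0$,
\[
\Delta_n\le n\int\|k_h\|_1dG_n\le\sup_{0<|h|\le\eps}\frac{\|k_h\|_1}{|h|^4}\;n\int|h|^4dG_n+nG_n(|h|>\eps).
\]
Under the uniform integrability in (iii), the last term tends to zero and $n\int|h|^4dG_n$ is bounded. So $\Delta_n\to0$, and (iii) follows. Clearly (iii) implies (iv).

Suppose (iv) holds, and put $d_h=r_h+2r_{-h/2}$. We claim that
\begin{equation}\label{two}
N(d_h)=o(|h|^2),\qquad N(r_h)=o(|h|).
\end{equation}
It suffices to consider sequences $h_j\to0$ such that $h_j/|h_j|\to v$ and $n_j=\lfloor|h_j|^{-4}\rfloor$ is strictly increasing. Let $G_n$ put masses $1/3$ and $2/3$ at $h$ and $-h/2$, where $h=h_j$ if $n=n_j$ and $h=n^{-1/4}v$ otherwise. This sequence is local with parameter $(0,vv^\top/2)$, and
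\[
d_h/3=q_n-p-\tfrac14(h^\top Hh)p .
\]
Lemma \ref{L1}(3) gives the first part of \eqref{two}. Point masses, with $n_j=\lfloor|h_j|^{-2}\rfloor$, give the second.

We now telescope, as in the inequality of Marchaud (1927). With $h^{(j)}=(-1/2)^jh$,
\[
r_h=\sum_{j<m}(-2)^jd_{h^{(j)}}+(-2)^mr_{h^{(m)}} .
\]
By subadditivity and \eqref{two}, letting $m\to\infty$ yields
\[
N(r_h)\le\sum_{j\ge0}2^jN(d_{h^{(j)}})=o(|h|^2).
\]
This is (ii).

Suppose (ii) holds, and put $y_h=h^\top s+\frac12h^\top Hh$. If $|s_j|>3/u$ and $|H_{jj}|\le2/u^2$, then $1+y_h<-1$ for one of $h=\pm ue_j$. Since $p_{\theta+h}\ge0$, this forces $|r_h|>p$. Now $P(|r_h|>p)\le N(r_h)^2$ and $H_{jj}\in L^2(P)$, so
\[
P(|s|>t)=o(t^{-4})\qquad\text{as }t\to\infty .
\]
Integrating this tail bound gives $\E(|h||s|-\frac14)_+^m=o(|h|^4)$ for $m=1,2$. The same bound holds for $(|h|^2|H|-\frac14)_+^m$, because $(v-\frac14)_+^m\le4v^2\mathbb I_{[v>1/4]}$. Hence $\E(|y_h|-\frac12)_+^m=o(|h|^4)$. Statement (i) follows from the pointwise bounds
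\begin{align*}
k_h&\le p\,(|y_h|-\tfrac12)_++2\min(r_h^2/p,|r_h|),\\
|\bar L_h-1-y_h|&\le(|y_h|-1)_++\min(|r_h|/p,2).
\end{align*}

(b) Let $m(t)$ be the mean of $|U|^4\mathbb I_{[1\le|U|\le t]}$, so that $m(t)\uparrow\infty$. Put $\beta(0)=0$ and
\[
\beta(h)=\min(|h|,1)^4\{1+m(1/|h|)\}^{-1/2}=o(|h|^4).
\]
Take $\theta=0$. Let $P_h$ put mass $\beta(h)$ at an added point and the remaining mass on $\mathcal N(h,I)$. This changes the remainder $r_h$ of the normal model by at most $2\beta(h)$ in $L^1(\mu)$, so (ii) holds. The added point is $P$-null, and therefore
\[
\Delta_n\ge n\int\beta\,dG_n\ge m(n^{1/4})\{1+m(n^{1/4})\}^{-1/2}\to\infty .
\]

(c) Put $\rho(h)=(\int k_h^2/p\,d\mu)^{1/2}\in[0,\infty]$. Sufficiency follows from $N(k_n)\le\int\rho\,dG_n$ and the definition of a local sequence.

If the condition fails, there are $h_j\neq0$ and $\omega_j>0$ with $\inf_j\omega_j\rho(h_j)>0$ such that one of two cases holds. Either $\omega_j|h_j|^2\to0$, or else $\omega_j|h_j|^2=1$, $h_j\to0$ and $h_j/|h_j|$ converges. Let $G_n$ put mass $\omega_j/(2\sqrt n)$ at each of $\pm h_j$ and the rest at zero. For fixed $j$, monotone convergence gives
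\[
nN\big(\omega_jk_{h_j}/(2\sqrt n)\big)^2\uparrow\omega_j^2\rho(h_j)^2/4 .
\]
If $j=j(n)\to\infty$ slowly enough, then $G_n$ is local and $\liminf\Delta_n>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
By contiguity it is enough to work under $P^n$. With probability arbitrarily close to one, $\hat\theta$ lies in a set of boundedly many lattice points within $O(n^{-1/2})$ of $\theta$. So it suffices to treat nonrandom $\vartheta=\theta+b_n$ with $b_n=O(n^{-1/2})$.

On $\{p>0\}$ we have
\[
|u_\vartheta(v)-(\bar L_{b_n+\tau v}-1)|\le4|\bar L_{b_n}-1| .
\]
This is trivial if the right side is at least $2$. Otherwise $L_{b_n}\in(\frac12,\frac32)$, and $\min(y/L_{b_n},2)$ lies between $\min(y,2)$ and $\min(y,2)/L_{b_n}$ for $y\ge0$, which gives the bound. As $b_n=o(\tau^2)$, Assumption \ref{A1} yields
\[
\big\|u_\vartheta(v)-\tau v^\top s-\tfrac12\tau^2v^\top Hv\big\|_2=o(\tau^2).
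\]
Thus each entry $f_n$ of $(s^{(n)},H^{(n)})$ converges in $L^2(P)$ to the corresponding entry $f$ of $(s,H)$, and $|f_n|\le Cn^{1/4}$.

Use $p_\vartheta=p\bar L_{b_n}+k_{b_n}$ and $\|k_{b_n}\|_1=o(1/n)$. For any two entries we obtain
\[
\sqrt n\int f_n(p_\vartheta-p)\,d\mu=\sqrt n\,b_n^\top\E sf+o(1),\qquad \int f_nf_n'p_\vartheta\,d\mu\to\E ff' .
\]
The covariances and regression coefficients therefore converge, and
\[
S_n\Big(f_n-\int f_np_\vartheta\,d\mu\Big)=S_n(f)-\sqrt n\,b_n^\top\E sf+o_P(1).
\]
The drift terms cancel in the residual, because $\tilde H$ is orthogonal to $s$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}]
Put $Y=\Sigma^{-1/2}\tilde S$, which has mean $\Sigma^{1/2}t(M)$ and identity covariance matrix. The likelihood ratio statistic $T$ is the squared length of the projection of $Y$ on $\Sigma^{1/2}\mathcal C$. Its critical value is positive, since $\mathcal C$ contains a line.

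Take a positive definite matrix $B$ with a nonzero off-diagonal entry. Let $w$ be the unit vector for which $w^\top\Sigma^{1/2}t(M)$ is a fixed positive multiple of $\tr(BM)$. Then $w^\top Y$ has positive mean for every nonzero semidefinite $M$. Off-diagonal entries are unrestricted in $\mathcal C$, so there is a unit vector $v\in\Sigma^{1/2}\mathcal C$ with $w^\top v<0$. Note that $T\ge(v^\top Y)_+^2$.

Write $Y=Y_\perp+(w^\top Y)w$, where the two terms are independent. Conditionally on $Y_\perp$, replace the test by the one that rejects for large $w^\top Y$ and has the same conditional size. By the Neyman--Pearson lemma the conditional power does not fall, and it rises strictly unless the two tests agree almost everywhere. For $Y_\perp$ near zero they disagree, because the original test accepts when $w^\top Y$ is near zero and rejects when it is very negative.
\end{proof}

For the next two theorems we work in the exponential family of Section 2.6. There $\|L_h-1\|_6\le C|h|$ on bounded sets and $(L_h-2)_+\le|L_h-1|^3$, so
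\begin{equation}\label{inner}
\|k_h/p\|_2\le C|h|^3\qquad\text{on bounded sets.}
\end{equation}
The function $c\mapsto K(ch)$ is increasing, with derivative $V(ch)/c$. Assumption \ref{A2} and Chebyshev's inequality therefore give
\begin{gather}
K(ch)\ge c^\kappa K(h)\qquad\text{if }c\ge1\text{ and }K(h)\ge K_0,\label{grow}\\
\ell_h/K(h)\to1\text{ in }P_{\theta+h}\text{-probability as }K(h)\to\infty.\label{conc}
\end{gather}

\begin{lemma}\label{L2}
Let $G_n$ be local, let $\mathcal A_n\subset\{|h|>1\}$, and put $B_n=\int_{\mathcal A_n}L_h\,dG_n$. Suppose that $n\min(B_n^2,B_n)\le Ce^{\bar aD}$ almost surely, for some $\bar a<1$ and all large $n$. Then
\[
nN\Big(\int_{\mathcal A_n\cup\{|h|\le1\}}k_h\,dG_n\Big)^2\to0 .
\]
\end{lemma}

\begin{proof}
By \eqref{inner}, the region $|h|\le1$ contributes at most $C\int_{|h|\le1}|h|^3dG_n=o(n^{-1/2})$ to $N$. The contribution of $\mathcal A_n$ is at most $N(B_np)$. Since $\sqrt n\,\E B_n\le\sqrt n\,G_n(|h|>1)\to0$, we have $nB_n^2\to0$ in probability. Dominated convergence gives $nN(B_np)^2\to0$.
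\end{proof}

The next lemma bounds the likelihood ratio at a point by a tail probability under a slightly dilated parameter.

\begin{lemma}\label{L3}
Let $c>1$. There are $\gamma\in(0,1/4)$, depending only on $c$ and $\kappa$ and satisfying $1+\gamma<c^\kappa$, and $t_0>6K_0$, with the following property. If $t\ge t_0$, $x$ is in the support of $P$, $D(x)\le t$ and $\ell_h(x)\ge t/3$, then:
\begin{enumerate}
\item $K(C_0h)\ge t$, where $C_0=9\cdot6^{1/\kappa}$;
\item $L_h(x)\le2e^t\,P_{\theta+c^2h}\{D>(1+\gamma)t\}$;
\item if $K(ch)\le(1+\gamma)t$, then $L_h(x)\le2e^{(1-\gamma)t}\,P_{\theta+c^2h}\{D>(1+\gamma)t\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\gamma=(\sqrt c-1)\min(1,c^{\kappa/2}-1)/(24c)$. Put
\[
\varphi(v)=\psi(\theta+vh)-\psi(\theta),\qquad J(v)=K(vh)=v\varphi'(v)-\varphi(v),
\]
so that $J'(v)=v\varphi''(v)$. By convexity, $J(v)\ge\varphi'(v)-\varphi(1)$. As $v\to\infty$, $\varphi'(v)$ increases to the supremum of $h^\top x'$ over the support. Hence $\sup J\ge\ell_h(x)>K_0$, and $J$ is unbounded by \eqref{grow}. Choose $u>0$ with $J(u)=(1+2\gamma)t$.

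Let $I(v)=v\varphi'(u)-\varphi(v)$. This function is concave and increasing on $[0,u]$, and
\[
I(v)=J(v)+vI'(v),\qquad I'(v)=\int_v^u\frac{J'(y)}y\,dy .
\]
Since $\ell_{uh}(x)\le t\le J(u)$, we have $h^\top x\le\varphi'(u)$. Thus
\begin{equation}\label{I1}
t/3\le\ell_h(x)\le I(1).
\end{equation}
If $u>9$, then $I(1)\le J(9)+J(u)/9\le J(9)+t/6$, so $J(9)\ge t/6$. This last bound is immediate if $u\le9$. Now \eqref{grow} gives (1).

Define
\[
\mathcal E=\{\ell_{uh}>(1+\gamma)t\},\qquad \mathcal E_0=\{|\ell_{uh}-J(u)|<\gamma t\}.
\]
Then $\mathcal E_0\subset\mathcal E\subset\{D>(1+\gamma)t\}$. By \eqref{conc}, $P_{\theta+uh}(\mathcal E_0)\ge1/2$ if $t_0$ is large. The set $\mathcal E$ is an upper half-space for $h^\top x'$, so $P_{\theta+vh}(\mathcal E)$ is nondecreasing in $v$.

If $u\le c$, then $P_{\theta+c^2h}(\mathcal E)\ge1/2$ and $L_h(x)\le e^t$, which proves (2). In this case the hypothesis of (3) fails.

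Suppose $u>c$. On $\mathcal E_0$ we have $|h^\top x'-\varphi'(u)|<\gamma t/u$, and hence $\ell_{ch}-\ell_{uh}\ge I(c)-(1+3\gamma)t$. A change of measure gives
\begin{equation}\label{com}
P_{\theta+c^2h}(\mathcal E)\ge P_{\theta+ch}(\mathcal E_0)\ge\tfrac12\exp\{I(c)-(1+3\gamma)t\}.
\end{equation}
If $J(\sqrt c)\le t/6$, then $I(\sqrt c)\ge I(1)\ge t/3$ implies $I'(\sqrt c)\ge t/(6\sqrt c)$. If $J(\sqrt c)>t/6$, then by \eqref{grow},
\[
I'(\sqrt c)\ge\{J(c)-J(\sqrt c)\}/c\ge(c^{\kappa/2}-1)t/(6c).
\]
In either case
\[
I(c)-I(1)\ge(\sqrt c-1)I'(\sqrt c)\ge4\gamma t .
\]
Together with \eqref{I1} and \eqref{com}, this gives the inequality in (3), and hence also (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
Let $T_n(\delta)=n\PP\{K(\delta n^{-1/4}U)>\log n\}$, which is nondecreasing in $\delta$. For $\rho\ge1$ and $m=\lfloor n/\rho^4\rfloor\ge1$, we have $\rho n^{-1/4}\le m^{-1/4}$ and $\log m\le\log n$. Therefore
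\begin{equation}\label{scale}
T_n(\rho\delta)\le2\rho^4T_m(\delta).
\end{equation}
So $T_n(\delta)\to0$ for one $\delta$ if and only if it does for all $\delta$. Let $G_n$ be the law of $\delta n^{-1/4}U$, and use Lemma \ref{L3} with $c=2$.

Suppose $\Delta_n\to0$, and put $\mathcal E_n=\{D>(1+\gamma)\log n\}$. Assumption \ref{A2}(1) gives $nP(\mathcal E_n)\to0$. Also
\[
Q_n(\mathcal E_n)\le2P(\mathcal E_n)+\int_{\mathcal E_n}k_n\,d\mu\le3P(\mathcal E_n)+N(k_n)^2=o(1/n).
\]
If $K(h/2)>\log n$ and $n$ is large, then $K(h)\ge2^\kappa\log n$, and $P_{\theta+h}(\mathcal E_n)\ge1/2$ by \eqref{conc}. Hence $T_n(\delta/2)\le2nQ_n(\mathcal E_n)\to0$.

Conversely, suppose $T_n(1)\to0$. Define
\[
\mathcal B_n=\{h:K(C_0h)\ge\tfrac12\log n\},\qquad \mathcal B=\{h:K(C_0h)\ge t_0\}.
\]
By \eqref{grow} and \eqref{scale},
\[
G_n(\mathcal B_n)=o(1/n),\qquad G_n(\mathcal B)=O\big(n^{-1}(\log n)^{4/\kappa}\big).
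\]
By Lemma \ref{L1}(1), the set $\mathcal B_n$ contributes $o(n^{-1/2})$ to $N(k_n)$.

Let $\mathcal A_n=\{|h|>1\}\setminus\mathcal B_n$ and $t=\max(D(x),t_0)$. If $h\in\mathcal A_n$ and $\ell_h(x)\ge t/3$, then Lemma \ref{L3}(1) shows that $h\in\mathcal B$ and $t<\frac12\log n$. In that case $L_h(x)\le e^t\le n^{1/3}e^{t/3}$. Hence, for large $n$,
\[
B_n(x)\le e^{t/3}\big\{G_n(|h|>1)+n^{1/3}G_n(\mathcal B)\big\}\le n^{-1/2}e^{t/3}.
\]
Lemma \ref{L2} now gives $\Delta_n\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T6}]
Since $c>1$ is arbitrary, we may prove the result with $c^2$ in place of $c$. Take $\gamma$ from Lemma \ref{L3}, and choose
\[
\frac1{2(1+\gamma)}<a'<a<a''<\frac12,\qquad c^4\,\frac{1-\eta}{1+\eta}\ge1 .
\]

\emph{Step 1: the null distribution.} The definition of $D$ gives $|x|\le D(x)+C$ and $D_{\theta+b}=D-\ell_b$. For $|b|\le1$ we thus have $|\ell_b|\le C|b|(1+D)$ and $|\nabla_b\ell_b|\le C(1+D)$. By Assumption \ref{A2}(1) and dominated convergence, the moments defining $f_\vartheta$ and its norm are continuously differentiable near $\theta$. Apart from a positive multiple of $w_\vartheta$, the function $f_\vartheta$ is a quadratic polynomial in $x$. So in a neighborhood of $\theta$,
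\begin{equation}\label{fb}
|f_\vartheta|+|\nabla_\vartheta f_\vartheta|\le Ce^{a''D},\qquad f_\vartheta\ge C^{-1}e^{a'D}-C .
\end{equation}
Differentiating $\int f_\vartheta p_\vartheta\,d\mu=0$ gives $\E\nabla_\vartheta f_\theta=-\E f_\theta s=0$. The mean value theorem and the uniform law of large numbers now show that, for each fixed $\rho$,
\begin{equation}\label{equi}
\sup_{|\vartheta-\theta|\le\rho/\sqrt n}|S_n(f_\vartheta)-S_n(f_\theta)|=o_P(1)
\end{equation}
under $P^n$, and hence under contiguous laws. Since $f_\theta$ is orthogonal to $s$, part (1) follows.

\emph{Step 2: separating the large effects.} Let $h_i=\delta n^{-1/4}U_i$ have law $G_n$, and let $\sigma=\delta^2\|\tilde g_\theta\|_2$. Generate $X_i$ from $P_{\theta+c^2h_i}$. Put $X_i'=X_i$ if $|h_i|\le1$, and otherwise draw $X_i'$ independently from $P$.

The $X_i'$ come from a local sequence with parameter $(0,c^4\delta^2\Omega)$ and bounded support. By \eqref{inner}, this sequence satisfies $\Delta_n\to0$. Write $S_n'$ for sums over the $X_i'$, and put
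\[
W_n=n^{-1/2}\sum_{i:|h_i|>1}e^{a'D(X_i)} .
\]
The sum $n^{-1/2}\sum_{|h_i|>1}e^{a''D(X_i')}$ has mean $O(\sqrt n\,G_n(|h|>1))=o(1)$. So \eqref{fb} and \eqref{equi} give
\begin{equation}\label{low}
S_n(f_{\hat\theta})\ge S_n'(f_\theta)+C^{-1}W_n+o_P(1),
\end{equation}
and $S_n'(f_\theta)$ is tight.

\emph{Step 3: the type II error of $Z_n^*$.} Let $\mathcal B_n=\{h:K(ch)>\log n\}$, which lies in $\{|h|>1\}$ for large $n$. Let $\mathcal O_n$ be the event that no $h_i$ falls in $\mathcal B_n$, and let $\pi_n$ be its probability.

Off $\mathcal O_n$, some $h_i$ has $K(c^2h_i)\ge c^\kappa\log n$. By \eqref{conc}, the first such $i$ has $D(X_i)>(1+\gamma)\log n$ with conditional probability tending to one. Then $W_n\ge n^{a'(1+\gamma)-1/2}\to\infty$, and the test rejects by \eqref{low}.

Given $\mathcal O_n$, the $X_i'$ are still i.i.d.\ from a local sequence with the same parameter and bounded support. So $S_n'(f_\theta)/\|f_\theta\|_2$ is asymptotically normal, with unit variance and mean
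\[
c^4\delta^2\,\frac{\E f_\theta\tilde g_\theta}{\|f_\theta\|_2}\ge c^4\,\frac{1-\eta}{1+\eta}\,\sigma\ge\sigma .
\]
As $W_n\ge0$, we conclude that
\begin{equation}\label{typeII}
Q^n_{n,c^2\delta}(Z_n^*\le z_\alpha)\le\pi_n\Phi(z_\alpha-\sigma)+o(1).
\end{equation}

\emph{Step 4: many moderate outliers.} Define
\[
m_n(t)=n\PP\{|h_1|>1,\ D(X_1)>t\},\qquad \Gamma_n=\sup_{t\ge0}\frac{m_n(t)}{\max(1,\sqrt n\,e^{-a't})}.
\]
It suffices to prove part (2) along subsequences on which $\Gamma_n$ tends to infinity or stays bounded.

If $\Gamma_n\to\infty$, there are $t_n$ with $m_n(t_n)\to\infty$ and $n^{-1/2}e^{a't_n}m_n(t_n)\to\infty$. The number of $i$ with $|h_i|>1$ and $D(X_i)>t_n$ is binomial with mean $m_n(t_n)$, so it exceeds half its mean with probability tending to one. Hence $W_n\to\infty$ in probability. By \eqref{low} the power of $Z_n^*$ tends to one, which proves (2) in this case.

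\emph{Step 5: the competing test.} Suppose $\Gamma_n\le\Gamma$. We check the hypothesis of Lemma \ref{L2} for $\mathcal A_n=\{|h|>1\}\setminus\mathcal B_n$. Put $t=\max(D(x),t_0)$ and $t'=(1+\gamma)t$. For large $n$, the values of $h$ with $\ell_h(x)<t/3$ contribute at most $n^{-1/2}e^{t/3}$ to $B_n(x)$.

If $t'\le\log n$, then $\sqrt n\,e^{-a't'}\ge1$, and Lemma \ref{L3}(2) gives
\[
\sqrt nB_n(x)\le e^{t/3}+2e^tn^{-1/2}m_n(t')\le e^{t/3}+2\Gamma e^{\{1-a'(1+\gamma)\}t}.
\]
Both exponents are fixed multiples of $t$ smaller than $t/2$.

If $t'>\log n$, then $K(ch)\le t'$ on $\mathcal A_n$. Also $\sqrt n\le e^{t'/2}$, so $m_n(t')\le\Gamma e^{(1/2-a')t'}\le\Gamma e^{\gamma t/2}$. Lemma \ref{L3}(3) gives
\[
nB_n(x)\le e^{t/3+t'/2}+2\Gamma e^{(1-\gamma/2)t}.
\]
Both exponents are fixed multiples of $t$ smaller than $t$.

Thus $n\min(B_n^2,B_n)\le Ce^{\bar aD}$ for some $\bar a<1$. The conditional law of $G_n$ given $h\notin\mathcal B_n$ is local with parameter $(0,\delta^2\Omega)$, and by Lemma \ref{L2} it satisfies $\Delta_n\to0$. Call the resulting mixture $Q_n^-$. Since $Q^n_{n,\delta}\ge\pi_n(Q_n^-)^n$ as measures, Theorem \ref{T2} gives
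\[
\int(1-\phi_n)\,dQ^n_{n,\delta}\ge\pi_n\Phi(z_\alpha-\sigma)-o(1).
\]
Comparison with \eqref{typeII} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T7}]
We use the fact, familiar from Janssen (2000), that a test can have appreciable power in only a few orthogonal directions. Choose $v\in(0,1)$ so small that
\[
\Phi(\tfrac12c^2v\|H\|_2-z_\alpha)\le\alpha+\eps/4 .
\]
We construct $F$ in stages. At stage $l$ we choose a sample size $n_l$ and a term $m=m_j$ of the given sequence, and move mass $\omega_l=l/(\chi(m)\sqrt{n_l})$ from zero to the points $\pm mn_l^{1/4}$, in equal parts. We only use indices $j$ so large that
\[
m_j\ge1,\qquad \chi(m_j)\ge4,\qquad l\,m_j^2/\chi(m_j)\le2^{-l}v .
\]
Then $\omega_l\le2^{-l}n_l^{-1/2}$, and the variance of $F$ is at most $v$.

Suppose the first $l-1$ stages have produced a finitely supported law $F_{l-1}$. Let $Q_{n}^{(0)}$ be the mixture with $h=cn^{-1/4}U$ and $U\sim F_{l-1}$. By Theorem \ref{T3} it satisfies \eqref{dqm} with a score $g$ such that $\|g\|_2\le\frac12c^2v\|H\|_2$. The power of $\phi_n$ against it is therefore at most $\alpha+\eps/4+o(1)$.

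Let $Q_n^{(j)}$ be the corresponding mixture after stage $l$ is carried out with $n_l=n$ and $m=m_j$. Its density exceeds that of $Q_n^{(0)}$ by $n^{-1/2}f_jp$, where
\[
f_j=l\,\big\{\tfrac12(L_{cm_j}+L_{-cm_j})-1\big\}/\chi(m_j).
\]
By Lemma \ref{L1}(3), for fixed $j$ it satisfies \eqref{dqm} with score $g+f_j$. The $f_j$ are bounded in $L^2(P)$ and $\E|f_j|\to0$, so they tend weakly to zero.

The likelihood ratios for finitely many scores $f$ converge jointly in law to lognormal variables $Y_f$, with mean one and $\E Y_fY_{f'}=\exp(\E ff')$. Take $r$ large, and then choose $j_1,\dots,j_r$ so that all inner products among $g,f_{j_1},\dots,f_{j_r}$, other than the squared norms, are small. Expanding the square shows that we can arrange
\[
\E\Big(\frac1r\sum_{i=1}^rY_{g+f_{j_i}}-Y_g\Big)^2<(\eps/4)^2 .
\]
Because the limits have mean one, the likelihood ratios are uniformly integrable and the singular parts vanish. So for large $n$, the $L^1$ distance between $r^{-1}\sum_i(Q_n^{(j_i)})^n$ and $(Q_n^{(0)})^n$ is below $\eps/4$. Hence for every large $n$ there is an $i$ such that $\phi_n$ has power at most $\alpha+3\eps/4$ against $(Q_n^{(j_i)})^n$.

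For each $m=m_{j_i}$ we have $\|(\frac12(L_m+L_{-m})-2)_+\|_2\ge\chi(m)/2$. Monotone convergence therefore gives, for large $n$,
\begin{equation}\label{sep}
nN\Big(\frac{l}{\chi(m)\sqrt n}\cdot\frac{k_m+k_{-m}}2\Big)^2\ge\frac{l^2}5 .
\end{equation}
Take $n_l>n_{l-1}^2$ large enough for both conclusions, and take the corresponding $j_i$. This completes stage $l$.

Later stages move total mass at most $2^{-l}/n_l$. Under the final $F$, the power of $\phi_{n_l}$ at scale $c$ is thus at most $\alpha+3\eps/4+2^{-l}$. At scale one, \eqref{sep} gives $\Delta_{n_l}\ge l^2/5$. By Theorem \ref{T1}, the likelihood ratio of $Q^n_{n,1}$ to $P^n$ tends to zero under $P^n$ along $n_l$. The test that rejects when this ratio exceeds one has both error probabilities tending to zero. By contiguity, its size also tends to zero under every local null.
\end{proof}

\section{Computational details in examples}

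\subsection{Verification of Assumption \ref{A2}}
For $d=1$, the set $\{D>t\}$ is the union of the half-lines $\{\ell_h>t\}$. Each has probability at most $e^{-t}$ by Markov's inequality, and those with $h$ of a given sign are nested. So $P(D>t)\le2e^{-t}$.

For the normal family $V=2K$. For the binomial family $K$ and $V$ are bounded. For the Poisson family $V(h)=\lambda_0h^2e^h$. In all three cases
\[
K-C\le V\le C(1+K)\log(2+K).
\]
In the panels of Section 3.3, $K$ and $V$ are sums of $m$ such terms, so these inequalities persist. Also $D$ is at most a sum of $m$ independent one-dimensional terms. This gives Assumption \ref{A2} with $\kappa=1/2$.

\subsection{A $\sqrt n$-consistent estimator}
In an exponential family, let $\hat\theta$ minimize, to within $1/n$, the largest difference between $P_\vartheta$ and the empirical measure over all half-spaces. Under any local sequence the empirical measure is within $O_P(n^{-1/2})$ of $P$ in this distance. This follows from the Vapnik--Chervonenkis bound and from $\|q_n-p\|_1=O(n^{-1/2})$, which is a consequence of \eqref{dec}.

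The distance between $P_{\theta+h}$ and $P$ equals their total variation distance, because $\{L_h>1\}$ is a half-space. It is nondecreasing along rays, and it equals $\frac12\E|h^\top s|+o(|h|)$ near zero. It is therefore at least $C^{-1}\min(|h|,1)$, and $\sqrt n$-consistency follows.

\subsection{Poisson regression}
A Markov kernel contracts both norms on the right of \eqref{split}. By Lemma \ref{L1}(3), it therefore preserves \eqref{dqm}, with the score replaced by its conditional expectation.

Suppose $0<\lambda_-\le\exp(z^\top\beta)\le\lambda_+$. Drawing $z$ and applying binomial thinning turns a Poisson count with mean $\lambda_+e^h$ into an observation from the regression model. A second thinning turns that observation into a count with mean $\lambda_-e^h$. Neither operation depends on $h$. By Theorem \ref{T5}, condition \eqref{pois} is necessary and sufficient for DQM at both ends of this chain. It is therefore necessary and sufficient for the regression model.

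\subsection{Location models}
The Student density $f$ is of exact order $(1+|x|)^{-\nu-1}$. Hence
\[
\|L_h\|_2^2=\int\frac{f(y)^2}{f(y+h)}\,dy\le C(1+|h|)^{\nu+1},
\]
and the region $|y|\le1$ gives a lower bound of the same order. The ratio $\sup_{|h|\le1}|f''(x-h)|/f(x)$ is bounded, so Theorem \ref{T3}(a) applies. Finally $L_h\to1$ uniformly as $h\to0$, so $k_h=0$ for small $h$.

For the double exponential density with $\theta=0$ and $U=\pm1$, the likelihood ratio of the mixture is $e^{|x|-\xi}\cosh x$ on $|x|\le\xi$. For small $\xi>0$ this is at most $1-\xi/4$ on $|x|\le\xi/2$. The squared Hellinger distance is therefore at least $C^{-1}\xi^3$.

\end{document}
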